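# A short proof of Vernaeve's theorem on generalized analytic functions in a sharp ball

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vernaeve characterized the holomorphic Colombeau generalized functions on a sharp ball by derivative growth, by power series and by polynomial representatives, and deduced a unicity theorem. We prove these results directly from the definitions, using only elementary calculus. We need no theory of internal sets, generalized paths, homotopies or Cauchy formula. We also correct one of the equivalent conditions, which is too weak as printed.

## 1. The theorems

We index nets by $\lambda=\ln(1/\varepsilon)\in(0,\infty)$ instead of $\varepsilon\in(0,1)$. Since $|x|\le\varepsilon^b$ means $|x|^{1/\lambda}\le e^{-b}$, the sharp norm of a net of complex numbers is
$$\|x\|=\limsup_{\lambda\to\infty}|x_\lambda|^{1/\lambda}.$$
A net is *moderate* if $\|x\|<\infty$ and *negligible* if $\|x\|=0$. The ring $\widetilde{\mathbb C}$ consists of the moderate nets modulo the negligible ones, with the metric $\|x-y\|$. We write $[x_\lambda]$ for the class of a net. For moderate nets and constants $C\ne0$, $t>0$,
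$$\|x+y\|\le\max(\|x\|,\|y\|),\qquad \|xy\|\le\|x\|\,\|y\|,\qquad \|(Ct^\lambda x_\lambda)\|=t\|x\|.$$
In particular, constants independent of $\lambda$ disappear on taking norms.

Fix $z_0\in\widetilde{\mathbb C}$ and $0<r\le\infty$, and put
$$A=\{z\in\widetilde{\mathbb C}:\|z-z_0\|<r\}.$$
Consider the nets $(u_\lambda)$ in $C^\infty(\mathbb C)$ such that $(\partial^\alpha u_\lambda(z_\lambda))$ is moderate for every $\alpha\in\mathbb N^2$ and every representative $(z_\lambda)$ of every point of $A$. The algebra $\widetilde{\mathcal G}(A)$ consists of these nets, modulo those for which all the nets $(\partial^\alpha u_\lambda(z_\lambda))$ are negligible.

An element $u$ is identified with the map $z\mapsto[u_\lambda(z_\lambda)]$; Lemma 1 justifies this. Write $\bar\partial=\frac12(\partial_x+i\partial_y)$, $D=\partial_x$, and
$$\widetilde{\mathcal G}_H(A)=\{u\in\widetilde{\mathcal G}(A):\bar\partial u=0\}.$$

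**Theorem 1** ([V, Theorem 4.20 and Corollary 4.21], with (2) corrected). *For a map $u:A\to\widetilde{\mathbb C}$, the following are equivalent.*

1. *$u\in\widetilde{\mathcal G}_H(A)$.*
2. *$u\in\widetilde{\mathcal G}(A)$, $\partial^\alpha\bar\partial u(z_0)=0$ for all $\alpha$, and*
$$\limsup_{|\alpha|\to\infty}\|\partial^\alpha u(z)\|^{1/|\alpha|}\le 1/r\quad\text{for every }z\in A.\tag{G}$$
3. *There are $a_n\in\widetilde{\mathbb C}$ such that $u(z)=\sum_{n\ge0}a_n(z-z_0)^n$ for every $z\in A$.*
4. *$u\in\widetilde{\mathcal G}(A)$, and $u$ has a representative consisting of polynomials in $\mathbb C[\zeta]$.*

*In (3) one can take $a_n=D^nu(z_0)/n!$.*

**Theorem 2** ([V, Theorem 4.24]). *For $u\in\widetilde{\mathcal G}_H(A)$, the following are equivalent.*

- (a) *For every $\delta>0$, $u$ has a zero $z\in A$ with $z-z_0$ invertible and $\|z-z_0\|<\delta$.*
- (b) *$D^ku(z_0)=0$ for every $k\ge0$.*
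- (c) *$u=0$.*

**The correction.** As printed in [V], condition (2) asks only for (G) and $\bar\partial u(z_0)=0$. Read as a condition on the point value, this does not imply (1).

Indeed, take $z_0=0$ and $u(z)=\bar z^{\,2}$. All derivatives of order at least three vanish, so (G) holds. The function $\bar\partial u=2\bar z$ vanishes at $0$, but not at $[t^\lambda]$ for $0<t<r$. Higher powers of $\bar z$ show that no finite order of vanishing suffices.

The proof in [V] uses vanishing to infinite order: the proof of Proposition 4.18 passes from equality of the derivatives $D^k$ at the centre to equality of all partial derivatives there. In the notation of [V], our condition says that $\bar\partial u$ restricts to $0$ in $\widetilde{\mathcal G}(\{z_0\})$. Conditions (1), (3) and (4) are unchanged, and each implies the printed condition. So Theorem 1 contains every true implication of the printed statement.

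## 2. Earlier work and what is new

For holomorphic generalized functions on a classical open set, Aragona, Fernandez and Juriaans [AFJ] obtained sharply convergent Taylor expansions under a sublinearity hypothesis. With Oberguggenberger [AFJO] they removed that hypothesis, using holomorphic representatives and a generalized Cauchy formula. Pilipović, Scarpalezos and Valmorin [PSV] treated the real analytic case.

Theorems 1 and 2, where the function is given only on a sharp ball, are due to Vernaeve [V]. Recently Nugraheni and Giordano [NG] proved analyticity and identity theorems for hyper-power series, building on a theory of generalized path integrals. That is a different notion of summation, and they refer to [V] for ordinary Taylor series. The proof in [V] is the only earlier proof of Theorem 1 that I know.

The contribution here is a simpler proof, together with the correction above. We keep Vernaeve's order of implications and his use of the real Taylor formula, and replace the supporting theory as follows.

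| Step | In [V] | Here |
|---|---|---|
| Uniform bounds | Moderateness and negligibility on internal sets (3.3–3.5, 3.7) | Evaluation at a maximum point of a disc |
| (1)⇒(2) | Generalized paths, well-definedness of their integrals, homotopy invariance, Cauchy's formula (4.5–4.13) | One inequality for ordinary smooth functions |
| (2)⇒(3) | Make the growth uniform, build a polynomial net, prove that it represents $u$, and identify its values with the series (4.16–4.18) | Apply (G) at one point and read off the Taylor remainder |
| (3)⇒(4) | A second polynomial net, with separate estimates for derivatives and tails | The only polynomial net, with one estimate for both |

Several ingredients have known sources.

- The limsup form of the norm is from [DHPV].
- Testing at generalized points goes back to [OK]. The second half of Lemma 1 is Landau's interpolation argument, as in [GKOS, Theorem 1.2.3].
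- Lemma 2 is a streamlined form of the diagonal argument in [V, Lemma 4.17].
- Radial averaging is the textbook method for estimating derivatives of harmonic functions.
- Setting representatives to zero on an initial interval is standard in proofs of sharp completeness; see [Ga].
- The deduction of Theorem 2 is the classical one, as in [V].

No result from these sources is assumed below.

## 3. Three lemmas

Translating by a representative of $z_0$, we assume that $z_0=0$. For $0<s<r$ and $u\in\widetilde{\mathcal G}(A)$, put
$$\|u\|_s=\limsup_{\lambda\to\infty}\ \max_{|\zeta|\le s^\lambda}|u_\lambda(\zeta)|^{1/\lambda}.$$
Points at which these maxima are attained form a net of norm at most $s$, which represents a point of $A$. By the definition of $\widetilde{\mathcal G}(A)$, the right side is therefore finite, and it is zero for a net representing $0$. Thus $\|u\|_s$ is finite and independent of the representative. The same holds for each $\|\partial^\alpha u\|_s$.

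Write $h^\alpha=(\operatorname{Re}h)^{\alpha_1}(\operatorname{Im}h)^{\alpha_2}$.

**Lemma 1 (Taylor's formula).** *The point values of $u\in\widetilde{\mathcal G}(A)$ are well defined and determine $u$. If $\|z\|,\|h\|<s<r$ and $N\ge1$, then*
$$\Big\|u(z+h)-\sum_{|\alpha|<N}\frac{\partial^\alpha u(z)}{\alpha!}h^\alpha\Big\|\le\|h\|^N\max_{|\alpha|=N}\|\partial^\alpha u\|_s.\tag{T}$$

*Proof.* First regard $z$ and $h$ as nets. For large $\lambda$, the segment from $z_\lambda$ to $z_\lambda+h_\lambda$ lies in the disc $|\zeta|\le s^\lambda$. The ordinary Taylor remainder of $u_\lambda$ then has modulus at most
$$|h_\lambda|^N\sum_{|\alpha|=N}\max_{|\zeta|\le s^\lambda}|\partial^\alpha u_\lambda(\zeta)|.$$
Taking norms gives (T). The case $N=1$, $\|h\|=0$ shows that $u(z)$ does not depend on the representative of $z$. By definition, it does not depend on that of $u$.

Suppose that all point values of $u$ vanish, and let $\|z\|<s<r$. Taking $N=2$ and $h=[t^\lambda]$ with $0<t<s$ gives
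$$t\,\|\partial_xu(z)\|\le t^2\max_{|\alpha|=2}\|\partial^\alpha u\|_s.$$
Dividing by $t$ and letting $t\to0$ gives $\partial_xu(z)=0$. The choice $h=[it^\lambda]$ gives $\partial_yu(z)=0$. By induction, all derivatives of $u$ vanish at all points of $A$, which is the definition of $u=0$. ∎

**Lemma 2 (one point attains all the maxima).** *For $u\in\widetilde{\mathcal G}(A)$ and $0<s<r$, there is $w\in A$ such that $\|\partial^\alpha u(w)\|=\|\partial^\alpha u\|_s$ for every $\alpha$.*

*Proof.* List the derivatives $\partial^\alpha u$ as $g_1,g_2,\dots$, each occurring infinitely often. Put $\lambda_0=0$. By the definition of $\|g_j\|_s$, we can successively choose $\lambda_j>\lambda_{j-1}+1$ and $w_{\lambda_j}\in\mathbb C$ with
$$|w_{\lambda_j}|\le s^{\lambda_j},\qquad |g_{j,\lambda_j}(w_{\lambda_j})|^{1/\lambda_j}\ge\|g_j\|_s-1/j.$$
Put $w_\lambda=0$ for all other $\lambda$. The first inequality gives $w\in A$ and $\|\partial^\alpha u(w)\|\le\|\partial^\alpha u\|_s$. The second gives the reverse inequality. ∎

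**Lemma 3 (derivative bound).** *If $u\in\widetilde{\mathcal G}_H(A)$ and $\|z\|<s<r$, then $\|\partial^\alpha u(z)\|\le s^{-|\alpha|}\|u\|_s$ for every $\alpha$.*

*Proof.* Let $g\in C^\infty(\mathbb C)$, and let $\Delta\subset\mathbb C$ be the closed disc with centre $c$ and radius $R$. In polar coordinates $c+te^{i\theta}$,
$$\partial_t g=2e^{-i\theta}\bar\partial g-\frac it\,\partial_\theta g.$$
The last term has mean zero in $\theta$. Hence the mean $m(t)$ of $g$ on the circle of radius $t$ satisfies $|m'(t)|\le2\max_\Delta|\bar\partial g|$ for $0<t\le R$. Also $m(0)=g(c)$.

Fix a smooth radial function $\varphi\ge0$ with integral $1$ and support in the unit disc. The area integral below is a weighted average of the values $m(t)$, $0\le t\le R$, so
$$\Big|g(c)-\int_{\mathbb C}g(c+R\zeta)\varphi(\zeta)\,d^2\zeta\Big|\le2R\max_\Delta|\bar\partial g|.$$
Take $g=\partial^\alpha f$ and integrate by parts. With $C_\alpha=\int|\partial^\alpha\varphi|$, we obtain for every $f\in C^\infty(\mathbb C)$
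$$|\partial^\alpha f(c)|\le C_\alpha R^{-|\alpha|}\max_\Delta|f|+2R\max_\Delta|\partial^\alpha\bar\partial f|.$$

Apply this with $f=u_\lambda$, $c=z_\lambda$ and $R=s^\lambda/2$. Since $\|2z\|=\|z\|<s$, the disc $\Delta$ lies in $|\zeta|\le s^\lambda$ for large $\lambda$. The last term is negligible because $\|\partial^\alpha\bar\partial u\|_s=0$. Taking norms proves the lemma. ∎

## 4. Proof of Theorem 1

**(1)⇒(2).** All derivatives of $\bar\partial u$ vanish. By Lemma 3, the limsup in (G) is at most $1/s$ whenever $\|z\|<s<r$. Let $s\to r$.

**(2)⇒(3).** By hypothesis, $\partial^\alpha\partial_yu(0)=i\,\partial^\alpha\partial_xu(0)$ for every $\alpha$. Hence $\partial^\alpha u(0)=i^{\alpha_2}D^{|\alpha|}u(0)$, and the binomial theorem gives
$$\sum_{|\alpha|=n}\frac{\partial^\alpha u(0)}{\alpha!}z^\alpha=a_nz^n,\qquad a_n:=\frac{D^nu(0)}{n!}.$$
Let $\|z\|<s<r$. Condition (G) at the point $w$ of Lemma 2 gives $\|\partial^\alpha u\|_s\le s^{-|\alpha|}$ for all large $|\alpha|$. So (T), at the point $0$ with increment $z$, gives for large $N$
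$$\Big\|u(z)-\sum_{n<N}a_nz^n\Big\|\le(\|z\|/s)^N\longrightarrow0.$$

**(3)⇒(4).** Convergence at $z=[t^\lambda]$ gives $\|a_n\|t^n\to0$ for every $0<t<r$. Put $b_n=\|a_n\|+1/n!$. Comparison with a geometric series, using some $t\in(s,r)$, shows that
$$\sum_n b_ns^n<\infty\qquad(0<s<r).$$

Since $\|a_n\|<b_n$, any representative of $a_n$ satisfies $|a_{n,\lambda}|\le b_n^\lambda$ for large $\lambda$. Set it to zero on an initial interval, chosen so that this bound holds for all $\lambda$ and $a_{n,\lambda}=0$ for $\lambda<n$. Then
$$p_\lambda(\zeta)=\sum_{n\ge0}a_{n,\lambda}\zeta^n$$
is a polynomial of degree at most $\lambda$.

For $\lambda\ge1$ and $x_n\ge0$ we have $\sum x_n^\lambda\le(\sum x_n)^\lambda$. Thus, for $\lambda\ge1$, $|\zeta|\le s^\lambda$ and integers $k,N\ge0$,
$$\Big|\frac{d^k}{d\zeta^k}\sum_{n\ge N}a_{n,\lambda}\zeta^n\Big|\le\lambda^k\sum_{n\ge N}\big(b_ns^{n-k}\big)^\lambda\le\lambda^k\Big(\sum_{n\ge N}b_ns^{n-k}\Big)^\lambda.$$
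Given a representative of $z\in A$, choose $s$ with $\|z\|<s<r$. The estimate then applies to $\zeta=z_\lambda$ for large $\lambda$.

With $N=0$, it shows that $(p_\lambda)$ defines an element $p\in\widetilde{\mathcal G}(A)$, because $|\partial^\alpha p_\lambda|=|p_\lambda^{(|\alpha|)}|$ and $\lambda^{k/\lambda}\to1$. With $k=0$, it gives
$$\Big\|p(z)-\sum_{n<N}a_nz^n\Big\|\le\sum_{n\ge N}b_ns^n\longrightarrow0.$$
Hence $u(z)=p(z)$ for every $z\in A$. So $u=p$ under the identification of Lemma 1.

**(4)⇒(1).** Every polynomial in $\mathbb C[\zeta]$ is annihilated by $\bar\partial$. ∎

## 5. Proof of Theorem 2

By Theorem 1, $u(z)=\sum a_nz^n$ on $A$, with $a_n=D^nu(0)/n!$. Together with Lemma 1, this gives (b)⇒(c). The invertible points $[t^\lambda]$, with $t>0$ small, give (c)⇒(a).

Assume (a), and fix $0<s<r$. By Lemma 3, $\|a_n\|\le s^{-n}\|u\|_s$. Suppose inductively that $a_n=0$ for all $n<k$. If $z$ is an invertible zero of $u$ with $\|z\|<s$, then multiplying the series by $z^{-k}$ gives $a_k=-\sum_{n>k}a_nz^{n-k}$. Therefore
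$$\|a_k\|\le\sup_{n>k}\,s^{-n}\|u\|_s\|z\|^{n-k}=s^{-k-1}\|u\|_s\|z\|.$$
By (a), $\|z\|$ can be arbitrarily small, so $a_k=0$. This proves (b). ∎
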